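\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mr}{\mathrm}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sw}{\mathsf{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Polytopes with large transversal ratio in dimension four,\\ and polynomial bounds in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The transversal ratio of a polytope is the smallest fraction of its vertices that meets every facet. Dobbins and Lee showed that it can be arbitrarily close to 1 in every dimension $d\geq5$, and conjectured the same for $d=4$. We prove their conjecture by constructing simplicial 4-polytopes with $n$ vertices and transversal ratio at least $1-\exp(-c\sqrt{\log n})$. The previous lower bounds on the supremum were $1/2$ for 4-polytopes and $4/7$ for simplicial 3-spheres. For $d\geq5$, where the known rate of convergence was of inverse Ackermann type, we obtain ratio $1-O(n^{-1/d}\log^2n)$, and for $d\geq17$ we obtain $1-O(n^{-1/4})$. It follows that 4-uniform hypergraphs geometrically embeddable in $\RR^3$ have unbounded weak chromatic number. We also find, for every $d\geq7$, polytopes with no simplicial facet and transversal ratio arbitrarily close to 1.
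\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

Let $P$ be a polytope with $n$ vertices, and identify each facet with its vertex set. Write $\tau(P)$ for the least number of vertices needed to meet all facets. The \emph{transversal ratio} of $P$ is $\rho(P)=\tau(P)/n$. A set of vertices is \emph{independent} if it contains no facet, and the largest such set has size $\alpha(P)=n-\tau(P)$. Put
\[
\rho_d^{\mr P}(n)=\max\{\rho(P): P\text{ is a simplicial $d$-polytope with $n$ vertices}\}.
\]
Logarithms are natural, $[k]=\{1,\dots,k\}$, and implied constants may depend on $d$.

\begin{thm}\label{thm:main}
For every $d\geq4$ we have $\rho_d^{\mr P}(n)\to1$ as $n\to\infty$. More precisely, there is a constant $c>0$ such that for all large $n$,
\[
\begin{array}{lll}
\textup{(a)}& \rho_4^{\mr P}(n)\geq 1-\exp(-c\sqrt{\log n}),&\\[3pt]
\textup{(b)}& \rho_d^{\mr P}(n)\geq 1-O(n^{-1/d}\log^2 n)&\text{for } d\geq5,\\[3pt]
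\textup{(c)}& \rho_d^{\mr P}(n)\geq 1-O(n^{-1/4})&\text{for } d\geq17.
\end{array}
\]
\end{thm}

The range $d\geq4$ is best possible, since simplicial 3-polytopes have ratio at most $1/2$ \cite{BDL}. The theorem is proved in Section \ref{sec:proof}.

The \emph{weak chromatic number} $\chi(P)$ is the least number of colors in a vertex coloring without a monochromatic facet. Color classes are independent, so $\chi(P)\geq n/\alpha(P)$.

\begin{cor}\label{cor:chi}
For all large $n$ there is a simplicial 4-polytope with $n$ vertices and $\chi\geq\exp(c\sqrt{\log n})$. For each $d\geq5$ there is a simplicial $d$-polytope with $n$ vertices and $\chi=\Omega(n^{1/17})$.
\end{cor}

\subsection{Ingredients}

Part (a) has two ingredients. The first is a 4-polytope, the \emph{block}, which has polynomially many facets at a typical vertex, no two of them sharing a second vertex. The block has large independent sets, but even a sparse random set is exponentially unlikely to be independent. The second is a way to place each vertex of one large polytope in many randomly arranged blocks. We view $\RR^4$ as $\RR^2\times\RR^2$ and let each layer of blocks live at its own aspect ratio between the two factors.

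The idea of working through aspect ratios one random digit at a time comes from Chen, Pach, Szegedy and Tardos \cite{CPST}. They showed that the Delaunay graph of a random planar set with respect to axis-parallel rectangles has independence number $n/(\log n)^{1-o(1)}$; see also \cite{JKL}. Tomon \cite{Tomon} recently constructed planar sets for which this number is $n\exp(-\Omega(\sqrt{\log n}))$, and his theorem suggested the form of our bound. Rectangles are related to half-spaces in $\RR^4$ by a lifting \cite{PT}. They cannot by themselves give (a), because $O(\log n)$ colors suffice to make every rectangle with at least three points non-monochromatic \cite{AP}. This is why we need the block.

For part (b) we keep the idea of Dobbins and Lee \cite{DL} of turning collinear sets into facets by a perturbed Veronese map. In place of the density Hales--Jewett theorem we apply hypergraph containers \cite{BMS,ST} to a random subset of a grid, following Balogh and Solymosi \cite{BSol} and Balogh and Samotij \cite{BSam}. Part (c) realizes complete bipartite graphs as facets and uses the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}.

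\subsection{Background}

Transversals of facets arose in the work of Holmsen, Pach and Tverberg \cite{HPT} on points surrounding the origin. There, cyclic polytopes of even dimension give ratios tending to $1/2$. Let $\rho_d^{\mr P}$ be the supremum of the transversal ratio over simplicial $d$-polytopes, and let $\rho_d^{\mr S}$ be the supremum over simplicial $(d-1)$-spheres. Briggs, Dobbins and Lee \cite{BDL} proved $\rho_3^{\mr P}=\rho_3^{\mr S}=1/2$ and $\rho_4^{\mr S}\geq11/21$. Novik and Zheng \cite{NZ1,NZ2} improved the bounds in several dimensions, and in particular proved $\rho_4^{\mr S}\geq4/7$. Lee and Nevo \cite{LN} showed that simplicial 3-spheres have unbounded weak chromatic number, with no conclusion about ratios or polytopes.

The closest earlier result is the theorem of Dobbins and Lee \cite[Theorem 1.1]{DL} that $\rho_d^{\mr P}=1$ for $d\geq5$. Their bound on the number of vertices is that of the density Hales--Jewett theorem. For $d=4$ they conjectured that $\rho_4^{\mr P}=\rho_4^{\mr S}=1$ \cite[Conjecture 1.4]{DL}.

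\subsection{Implications and future directions}

\textbf{The supremum.} Theorem \ref{thm:main}(a) proves this conjecture. The values of $\rho_d^{\mr P}$ and $\rho_d^{\mr S}$ are therefore known for every $d\geq3$.

\medskip
\textbf{Geometrically embeddable hypergraphs.} A uniform hypergraph is \emph{geometrically embeddable} in $\RR^d$ if its edges can be realized as simplices of a geometric simplicial complex in $\RR^d$. Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT} asked whether such hypergraphs have bounded weak chromatic number. For $(d+1)$-uniform hypergraphs, \cite{DL} gives a negative answer when $d\geq4$. A Schlegel diagram omits just one facet, which lowers $\chi$ by at most one. So Corollary \ref{cor:chi} settles $d=3$.

\begin{cor}
There are 4-uniform hypergraphs on $n$ vertices that are geometrically embeddable in $\RR^3$ and have weak chromatic number $\exp(\Omega(\sqrt{\log n}))$.
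\end{cor}

\textbf{Polytopes without simplicial facets.} Question 1.6 of \cite{DL}, credited there to Nevo, asks whether the transversal ratio can be large when no facet is simplicial. In Section \ref{sec:nonsimplicial} we give a positive answer for $d\geq7$.

\begin{cor}\label{cor:nonsimplicial}
For $d\geq7$ and $r<1$ there is a $d$-polytope $Q$ with $\rho(Q)\geq r$ in which every facet is a product of two polytopes of positive dimension. In particular, no facet of $Q$ is a simplicial polytope.
\end{cor}

\textbf{Asymptotics.} Question 1.9 of \cite{DL} asks how fast $\rho_d^{\mr P}(n)$ tends to 1. As noted there, the upper bound theorem implies
\[
1-\rho_d^{\mr P}(n)=\Omega\big(n^{-(\lfloor d/2\rfloor-1)/(d-1)}\big).
\]
Together with Theorem \ref{thm:main}, this shows that the rate is polynomial for every $d\geq5$, with exponent between $1/17$ and $1/2$. For $d=5$ the exponent lies between $1/5$ and $1/4$. We do not determine the exponent in any dimension, and in dimension four a more basic question remains.

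\begin{Q}
Does every 4-polytope with $n$ vertices have an independent set of size $n^{1-o(1)}$?
\end{Q}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Passing to simplicial polytopes}

The following lemma lets us work with polytopes that are not simplicial or have too many vertices.

\begin{lemma}\label{lem:simplicial}
If $P$ is a $d$-polytope with at least $n\geq d+1$ vertices, then there is a simplicial $d$-polytope $Q$ with exactly $n$ vertices and $\alpha(Q)\leq\alpha(P)$.
\end{lemma}

\begin{proof}
Let $P_k\to P$ be obtained by moving the vertices slightly into general position. For large $k$ all the moved points are vertices of $P_k$, and we keep their labels. Fix a facet $E$ of $P$, a point $z$ in its relative interior, and a point $o$ interior to $P$. The ray from $o$ through $z$ leaves $P_k$ at a point $z_k\to z$, which lies on a facet $F_k$.

Suppose that $F_k\not\subseteq E$ for infinitely many $k$. Pass to a subsequence on which $F_k=F\not\subseteq E$ is constant and the hyperplanes of these facets converge. The limit hyperplane supports $P$ and contains both $z$ and $F$. It must be the hyperplane of $E$, so $F\subseteq E$, a contradiction. Thus for large $k$ every facet of $P$ contains a facet of $P_k$, and $\alpha(P_k)\leq\alpha(P)$.

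Let $Q$ be the convex hull of any $n$ vertices of $P_k$. A facet of $P_k$ whose vertices all belong to $Q$ is a facet of $Q$, so $\alpha(Q)\leq\alpha(P_k)$.
\end{proof}

\subsection{Dimension four}

\begin{thm}\label{thm:four}
There is a constant $0<\gamma<1$ with the following property. For all integers $R\geq2$ and $T>\frac2\gamma(1+\frac13\log R)$, there is a 4-polytope $P$ with $N=(4R^3)^T$ vertices and $\alpha(P)\leq\frac2\gamma R^{-1/3}N$.
\end{thm}

To deduce Theorem \ref{thm:main}(a), put $T=\lceil\sqrt{(\log n)/\gamma}\,\rceil$ and take the least $R$ with $(4R^3)^T\geq n$. Then $\log R=(\frac13+o(1))\sqrt{\gamma\log n}$, so the condition on $T$ holds for large $n$. Also $N/n\leq(R/(R-1))^{3T}\leq2$. Lemma \ref{lem:simplicial} gives $1-\rho_4^{\mr P}(n)\leq\frac4\gamma R^{-1/3}$, as required.

The proof of Theorem \ref{thm:four} has six steps. Throughout, $K=2R^3$.

\medskip
\textbf{1. Cups and positive facets.}
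A finite family of points in the plane is a \emph{cup} if through each of them there is a non-vertical line with all the other points strictly above it. Equivalently, the first coordinates are distinct and the slopes between consecutive points strictly increase.

We use coordinates $(x,x',y,y')$ on $\RR^4=\RR^2\times\RR^2$. Four members of a finite family in $\RR^4$ form a \emph{positive facet} if they are affinely independent and some affine function, with positive coefficients of $x'$ and $y'$, vanishes on them and is positive on all other members.

Now let the points depend on a parameter that tends to a limit. A planar point $(x,x')$ \emph{rises} if $x'\to+\infty$ and $x/x'\to0$. A point of $\RR^2\times\RR^2$ \emph{escapes} if each of its two components is bounded or rises, and at least one rises.

\begin{lemma}\label{lem:stable}
Suppose that each member of a finite family in $\RR^4$ converges or escapes. Then every positive facet of the family of limits of the convergent members is eventually a positive facet of the whole family.
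\end{lemma}

\begin{proof}
Let $\phi$ be the affine function of the facet. The four limit points are affinely independent, so there are affine functions converging to $\phi$ that vanish on the four moving points. These functions are eventually positive at the other convergent members. At an escaping member they tend to $+\infty$, since the coefficients of $x'$ and $y'$ have positive limits.
\end{proof}

\textbf{2. A moving planar configuration.}
Take $2R$ labels $\su_1,\dots,\su_R,\sw_1,\dots,\sw_R$ and a small $\lambda>0$. To each label $\ell$ assign a number $\xi_\ell$ and a quadratic polynomial $h_\ell$ by
\begin{align*}
\xi_{\su_i}&=-\lambda^2i,& h_{\su_i}(s)&=16R^2(s-i)^2-R^2+\lambda i^2s^2,\\
\xi_{\sw_j}&=j,& h_{\sw_j}(s)&=j^2+\lambda j^2s^2.
\end{align*}
Let $h_\ell(\infty)$ denote the coefficient of $s^2$, and let $\Gamma(s)$ be the family of points $(\xi_\ell,h_\ell(s))$. We look at $\Gamma$ at the $R^2$ distinct times
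\[
z_{ij}=i+\frac{\sqrt{R^2-j^2}}{4R}\in\big[i,i+\tfrac14\big),\qquad i,j\in[R].
\]

\begin{lemma}\label{lem:moving}
For sufficiently small $\lambda>0$ the following hold.
\begin{enumerate}
\item[\textup{(i)}] In $\Gamma(z_{ij})$, all other points lie strictly above the line through $\su_i$ and $\sw_j$.
\item[\textup{(ii)}] The families $\Gamma(0)$ and $\Gamma(\infty)$ are cups.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (i) is open, so we may check it at $\lambda=0$. Then $\su_i$ is at $(0,-j^2)$, and the line in question is the tangent to the parabola $h=\xi^2$ at $\sw_j$. The other points $\sw_{j'}$ lie on this parabola. The other points $\su_{i'}$ lie vertically above $\su_i$, because $|z_{ij}-i'|>|z_{ij}-i|$.

For (ii), the order from left to right is $\su_R,\dots,\su_1,\sw_1,\dots,\sw_R$. The slopes of consecutive segments are
\[
\begin{array}{c|ccc}
&\su_{i+1}\su_i&\su_1\sw_1&\sw_j\sw_{j+1}\\ \hline
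\Gamma(0)&-16R^2(2i+1)/\lambda^2&(1-15R^2)/(1+\lambda^2)&2j+1\\
\Gamma(\infty)&-(2i+1)/\lambda&-16R^2/(1+\lambda^2)&\lambda(2j+1)
\end{array}
\]
and they increase from left to right when $\lambda$ is small.
\end{proof}

\textbf{3. The block.}
Fix such a $\lambda$. Let $G$ be the hypergraph whose $K$ vertices are the pairs $(z_{ij},\ell)$, with one edge
\begin{equation}\label{eq:edge}
\{(z_{ij},\su_k),\ (z_{ij},\sw_l),\ (z_{kl},\su_i),\ (z_{kl},\sw_j)\}
\end{equation}
for each pair of distinct times $z_{ij},z_{kl}$. It has $\binom{R^2}2\geq R^4/4$ edges and maximum degree at most $R$. Any two vertices of an edge determine both times, so two edges share at most one vertex.

\begin{lemma}\label{lem:block}
There are points $(A_v,B_v)\in\RR^2\times\RR^2$, indexed by the vertices of $G$, such that $(A_v)$ and $(B_v)$ are cups and every edge of $G$ is a positive facet.
\end{lemma}

\begin{proof}
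We place a small cluster near each point $z_{ij}$ of a moment curve. It is convenient to describe points as linear functionals on the polynomials $f(t)=f_0+\dots+f_4t^4$.

Let $\hat h_\ell$ be the linear functional on polynomials of degree at most 2 with $\hat h_\ell((t-s)^2)=h_\ell(s)$ for all $s$. Comparing coefficients gives $\hat h_\ell(t^2)=h_\ell(0)$ and $\hat h_\ell(1)=h_\ell(\infty)$. For a time $z$, write $f=f(z)+f'(z)(t-z)+(t-z)^2f^{[z]}$. For small $\delta>0$ define
\[
p_{z,\ell}(f)=f(z)+\delta\,\xi_\ell f'(z)+\delta^2\,\hat h_\ell(f^{[z]}).
\]
With $p=p_{z,\ell}$ we have $p(t^2)\to z^2>0$ as $\delta\to0$, and we put
\[
A_{z,\ell}=\frac{(p(t^3),p(t^4))}{p(t^2)},\qquad B_{z,\ell}=\frac{(p(t),p(1))}{p(t^2)}.
\]
A polynomial $f$ corresponds to the affine function $f_2+f_3x+f_4x'+f_1y+f_0y'$, whose value at this point is $p(f)/p(t^2)$.

Let $q_{z,a,b}=(t-z)^2+\delta a(t-z)+\delta^2b$. Suppose that $f=q_{z,a,b}\,g_\delta$, where $a,b$ are bounded and $g_\delta=g+O(\delta)$ has degree at most 2. Then $f(z)=\delta^2b\,g_\delta(z)$, $f'(z)=\delta a\,g(z)+O(\delta^2)$ and $f^{[z]}=g+O(\delta)$. Therefore
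\begin{equation}\label{eq:local}
p_{z,\ell}(f)=\delta^2\big[(a\xi_\ell+b)g(z)+\hat h_\ell(g)\big]+O(\delta^3).
\end{equation}
At any other time $\tilde z$ we have $p_{\tilde z,\ell}(f)\to(\tilde z-z)^2g(\tilde z)$.

\emph{The cups.} Fix $(z,\ell)$ and take $g_\delta=g=t^2$. Since $\Gamma(0)$ is a cup, we can choose $a,b$ so that the bracket in \eqref{eq:local} is zero for $\ell$ and positive for the other labels. For small $\delta$, the affine function of $f$ then has its unique minimum over our family at $(z,\ell)$. This function is $f_2+f_3x+x'$. Hence $(A_v)$ is a cup. Taking $g_\delta=g=1$ and using $\Gamma(\infty)$ gives instead a function $1+f_1y+f_0y'$ with $f_0\to z^2>0$. Hence $(B_v)$ is a cup.

\emph{The facets.} Consider the edge \eqref{eq:edge}. Write $z=z_{ij}$ and $\tilde z=z_{kl}$, and let $f=q_{z,a,b}\,q_{\tilde z,\tilde a,\tilde b}$. For vertices at these two times, $\delta^{-2}p(f)$ is a polynomial in $\delta,a,b,\tilde a,\tilde b$. By \eqref{eq:local}, its value at $\delta=0$ is
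\[
(a\xi_\ell+b)(z-\tilde z)^2+h_\ell(\tilde z)\ \text{ at }(z,\ell),\qquad
(\tilde a\xi_\ell+\tilde b)(z-\tilde z)^2+h_\ell(z)\ \text{ at }(\tilde z,\ell).
\]
Requiring these values to vanish on the edge gives a nonsingular linear system in $a,b,\tilde a,\tilde b$, because $\xi_{\su_k}\neq\xi_{\sw_l}$ and $\xi_{\su_i}\neq\xi_{\sw_j}$. By Lemma \ref{lem:moving}(i), its solution makes the values positive for all other labels at both times. By the implicit function theorem, for small $\delta$ there is a nearby choice of $a,b,\tilde a,\tilde b$ for which $p(f)$ vanishes on the edge exactly. It remains positive for the other labels. It is also positive at all other times, since $f\to(t-z)^2(t-\tilde z)^2$. Moreover $f_4=1$ and $f_0\to z^2\tilde z^2>0$.

Finally, the span of the four functionals of the edge contains functionals converging to $f(z)$, $f'(z)$, $f(\tilde z)$ and $f'(\tilde z)$. These limits are linearly independent, so the four points are affinely independent for small $\delta$.
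\end{proof}

From now on we number the vertices of $G$ by $[K]$, and put $j_0=2KR^{-1/3}$.

\begin{lemma}\label{lem:janson}
The probability $\iota(j)$ that a uniformly random $j$-subset of $[K]$ contains no edge of $G$ is at most $2e^{(j_0-j)/160}$.
\end{lemma}

\begin{proof}
We may assume $j\geq j_0$. Select each vertex independently with probability $p=j/(2K)$, so that $Rp^3\geq1$. Janson's inequality \cite[Theorem 2.14]{JLR} says that no edge is selected with probability at most $\exp(-\mu^2/(2\bar\Delta))$. Here $\mu$ is the expected number of selected edges, and $\bar\Delta=\sum p^{|E\cup E'|}$, summed over ordered pairs of intersecting, possibly equal, edges. We have $\mu\geq R^4p^4/4$ and $\bar\Delta\leq\mu(1+4Rp^3)\leq5Rp^3\mu$. So the probability is at most $\exp(-R^3p/40)=e^{-j/160}$. On the other hand, it is at least $\iota(j)/2$, because $\iota$ is nonincreasing and at most $j$ vertices are selected with probability at least $1/2$.
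\end{proof}

\textbf{4. A random switch.}
Let $\Sigma=[K]\times\{0,1\}$ and $M=|\Sigma|=4R^3$. Let $\sigma$ be the random permutation of $\Sigma$ that swaps $(k,0)$ and $(k,1)$ with probability $1/2$, independently for each $k$. Let $\theta$ be an independent uniformly random permutation of $[K]\times\{1\}$, extended by the identity. We call $\pi=\theta\circ\sigma$ a \emph{switch}. A set $O\subseteq\Sigma$ is \emph{free} if it does not contain $E\times\{0\}$ for any edge $E$ of $G$.

\begin{lemma}\label{lem:switch}
There are cups $(A_s)_{s\in\Sigma}$ and $(B_s)_{s\in\Sigma}$ with the following property. For every possible switch $\pi$ and every edge $E$ of $G$, the set $\pi^{-1}(E\times\{0\})$ is a positive facet of the family $(A_s,B_{\pi(s)})_{s\in\Sigma}$.
\end{lemma}

\begin{proof}
Every cup lies on the graph of a strictly convex function of quadratic growth. Indeed, if $L_k$ is a strict supporting line at its point $(x_k,x_k')$, take $\max_k(L_k(x)+\beta(x-x_k)^2)$ for small $\beta>0$. Choose such functions $\psi_A,\psi_B$ for the two cups of Lemma \ref{lem:block}, and write $A_k=(x_k,x'_k)$. For small $\kappa>0$ put
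\[
A_{(k,0)}=A_k,\quad A_{(k,1)}=(x_k+\kappa,\psi_A(x_k+\kappa)),\quad
B_{(k,0)}=B_k,\quad B_{(k,1)}=(k/\kappa,\psi_B(k/\kappa)).
\]
Both families are cups. If $\pi(s)=(k,0)$, then $s$ is $(k,0)$ or $(k,1)$, so $(A_s,B_{\pi(s)})\to(A_k,B_k)$ as $\kappa\to0$. All other points escape. Now apply Lemma \ref{lem:stable} to each of the finitely many pairs $\pi,E$.
\end{proof}

Let $W_b$ be the matrix indexed by the $b$-subsets of $\Sigma$ with entries
\[
W_b(I,O)=\begin{cases}\Pr(\pi(I)=O)&\text{if $O$ is free},\\0&\text{otherwise}.\end{cases}
\]
A particular set $I$ may have a free image with probability 1. The next lemma shows that the Euclidean operator norm of $W_b$ is nevertheless small for large $b$.

\begin{lemma}\label{lem:norm}
There is an absolute constant $0<\gamma<1$ such that $\|W_b\|\leq e^{j_0-\gamma b}$ for all $b$.
\end{lemma}

\begin{proof}
Let $S$ and $\Theta$ be the transition matrices of $\sigma$ and $\theta$ on $b$-subsets, and let $\Pi$ be the diagonal indicator matrix of the free sets. Then $W_b=S\Theta\Pi$. Each of $\sigma$ and $\theta$ is uniform on a group, so $S$ and $\Theta$ are symmetric and idempotent. Also $\Theta$ commutes with $\Pi$. Hence
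\[
(W_bW_b^{\mathsf T})^2=S\Theta\Pi S\Pi\Theta S.
\]
This matrix is symmetric and nonnegative, so its norm $\|W_b\|^4$ is at most its largest row sum. Replacing the first $\Pi$ by the identity only increases the entries. Thus the row sum at $I$ is at most the probability that $\sigma'\theta\sigma(I)$ is free, where $\sigma'$ is an independent copy of $\sigma$.

Let $D=\{k:(k,1)\in\theta\sigma(I)\}$, and let $D'$ be the set of $k\in D$ at which $\sigma'$ swaps. Then $\sigma'\theta\sigma(I)$ contains $D'\times\{0\}$. Because of $\theta$, the set $D'$ is uniformly distributed given its size. By Lemma \ref{lem:janson}, the row sum is at most $2e^{j_0/160}\,\mathbb E\,r^{|D'|}$, where $r=e^{-1/160}$.

Put $r_1=(1+r)/2$ and $r_2=(1+r_1)/2$, so that $r_1\leq r_2^2<1$. Suppose that $I$ meets $b_1$ of the pairs $\{(k,0),(k,1)\}$ in one element and $b_2$ of them in two. Then $b=b_1+2b_2$, and $|D|-b_2$ is binomial with parameters $b_1$ and $1/2$. Therefore
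\[
\mathbb E\,r^{|D'|}=\mathbb E\,r_1^{|D|}=r_1^{b_2}r_2^{b_1}\leq r_2^{\,b}.
\]
Since $j_0\geq1$, the lemma follows with $\gamma=-\frac14\log r_2$.
\end{proof}

\textbf{5. Layers of switches.}
We first build a cup indexed by words, in which each letter can be seen at its own scale.

\begin{lemma}\label{lem:words}
Let $(C_s)_{s\in\Sigma}$ be a cup. There are planar points $C(v)$, $v\in\Sigma^T$, depending on a parameter $L\to\infty$, that form a cup for large $L$ and have the following property. For every $i\in[T]$ and every suffix $c=(c_{i+1},\dots,c_T)$ there is an invertible affine map, depending on $L$, under which $C(v)$ converges to $C_{v_i}$ if $v$ ends with $c$, and rises otherwise.
\end{lemma}

\begin{proof}
Write $C_s=(a_s,a'_s)$, and let $m_s$ be the slope of a strict supporting line at $C_s$. Define
\[
U_{i,s}(x,x')=(x+L^ia_s,\ x'+L^{2i}a'_s+L^im_sx),\qquad
C(v)=U_{T,v_T}\circ\dots\circ U_{1,v_1}(0,0).
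\]
After the first $j$ maps, the point is $(L^ja_{v_j}+O(L^{j-1}),\,L^{2j}a'_{v_j}+O(L^{2j-1}))$. Given $i$ and $c$, apply $U_{i+1,c_{i+1}}^{-1}\circ\dots\circ U_{T,c_T}^{-1}$ and then $(x,x')\mapsto(L^{-i}x,L^{-2i}x')$. If $v$ ends with $c$, the image of $C(v)$ is $C_{v_i}+O(1/L)$.

Otherwise let $j>i$ be the largest index with $v_j\neq c_j$. The maps with index above $j$ cancel. After $U_{j,c_j}^{-1}$, the first coordinate is $O(L^j)$ and the second is
\[
L^{2j}\big[a'_{v_j}-a'_{c_j}-m_{c_j}(a_{v_j}-a_{c_j})\big]+O(L^{2j-1}).
\]
The bracket is positive by the choice of $m_{c_j}$. The remaining inverse maps change the two coordinates by $O(L^{j-1})$ and $O(L^{2j-1})$. So after rescaling the point rises.

The same computation with $i=0$ sends $C(c)$ to the origin and all other points strictly above the horizontal axis. The maps used preserve the upward direction, so the points form a cup.
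\end{proof}

An \emph{$i$-line} in $\Sigma^T$ is a set of $M$ words that agree outside position $i$. We identify it with $\Sigma$ through that position. For every $i\in[T]$ and every $i$-line choose an independent switch. Together the switches on the $i$-lines define a permutation $\pi_i$ of $\Sigma^T$ that changes only position $i$. Put $\bar v=\pi_T\cdots\pi_1(v)$. Then
\begin{equation}\label{eq:mixed}
\pi_i\cdots\pi_1(v)=(\bar v_1,\dots,\bar v_i,v_{i+1},\dots,v_T).
\end{equation}
Apply Lemma \ref{lem:words} to the two cups of Lemma \ref{lem:switch}, obtaining $A(\cdot)$ and $B(\cdot)$. Let $P$ be the convex hull of the $N=M^T$ points
\[
p(v)=\big(A(v_1,\dots,v_T),\ B(\bar v_T,\dots,\bar v_1)\big).
\]
Note that the second word is reversed.

\begin{lemma}\label{lem:layers}
For large $L$, the polytope $P$ is 4-dimensional and all $N$ points are vertices. If $I\subseteq\Sigma^T$ is independent in $P$, then for every $i$ the set $\pi_i\cdots\pi_1(I)$ meets every $i$-line in a free set.
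\end{lemma}

\begin{proof}
All the points are vertices because their first components form a cup. Fix an $i$-line, given by letters $c_j$ for $j\neq i$, and let $\pi$ be its switch. By \eqref{eq:mixed}, the words that $\pi_i\cdots\pi_1$ sends into this line are those with
\[
\bar v_j=c_j\ \ (j<i)\qquad\text{and}\qquad v_j=c_j\ \ (j>i).
\]
There is exactly one such word for each value $s$ of $v_i$, and it has $\bar v_i=\pi(s)$.

In the first factor apply the map of Lemma \ref{lem:words} for the suffix $(c_{i+1},\dots,c_T)$. In the second apply the map for the suffix $(c_{i-1},\dots,c_1)$. As $L\to\infty$, the images of these $M$ points converge to $(A_s,B_{\pi(s)})$, and all other points escape. By Lemmas \ref{lem:stable} and \ref{lem:switch}, for every edge $E$ of $G$ the four of these words with $\bar v_i\in E\times\{0\}$ are affinely independent and form a facet of $P$. Both remaining assertions follow.
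\end{proof}

\textbf{6. Counting independent sets.}
Let $m=\lceil\frac2\gamma R^{-1/3}N\rceil$. We may assume $m\leq N$. Define a matrix $\mathcal W_i$, indexed by the $m$-subsets of $\Sigma^T$, as follows. Its $(I,O)$ entry is $\Pr(\pi_i(I)=O)$ if $O$ meets every $i$-line in a free set, and is zero otherwise.

The permutation $\pi_i$ preserves the numbers $b_1,\dots,b_{N/M}$ of elements on the $i$-lines. Hence $\mathcal W_i$ is block diagonal, with blocks $W_{b_1}\otimes\dots\otimes W_{b_{N/M}}$ where $\sum_kb_k=m$. Since $j_0=MR^{-1/3}$, Lemma \ref{lem:norm} gives
\[
\|\mathcal W_i\|\leq\exp(R^{-1/3}N-\gamma m)\leq e^{-\gamma m/2}.
\]
The permutations $\pi_i$ are independent. So the expected number of $m$-sets $I$ that satisfy the conclusion of Lemma \ref{lem:layers} equals
\[
\mathbf 1^{\mathsf T}\mathcal W_1\cdots\mathcal W_T\mathbf 1
\leq\binom Nm e^{-\gamma mT/2}
\leq\big(eR^{1/3}e^{-\gamma T/2}\big)^m<1.
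\]
For some choice of switches there is no such set, and then $\alpha(P)\leq m-1$. This proves Theorem \ref{thm:four}. \qed

\subsection{Dimension at least five}

For a hypergraph $H$, write $v(H)$ and $e(H)$ for the numbers of vertices and edges, and $\Delta_j(H)$ for the largest number of edges containing a given $j$-set. We use the container lemma in the following form.

\begin{thm}[{Balogh, Morris and Samotij \cite[Proposition 3.1]{BMS}}]\label{thm:containers}
For every integer $d\geq2$ and $C>0$ there is $\beta>0$ such that the following holds. Let $0<q<1$, and let $H$ be a $d$-uniform hypergraph with $v$ vertices and at least one edge. Suppose that $\Delta_j(H)\leq Cq^{j-1}e(H)/v$ for all $j\in[d]$. Then there are at most $(v+1)^{dqv}$ sets, each of size at most $(1-\beta+dq)v$, such that every vertex set containing no edge lies in one of them.
\end{thm}

\textbf{1. A planar set with many rich lines.}
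Fix $d\geq5$ and a large integer $A$. Put
\[
\Lambda=\lceil\log A\rceil^2,\qquad D=(\Lambda A)^{d-1},\qquad B=AD,\qquad Z=[A]\times[B].
\]
In this subsection a \emph{line} is a line $y=ax+b$ that meets $Z$, with $a\in[D]$ and $b\in\mathbb Z$. There are at most $2BD$ lines. Each has at most $A$ points of $Z$, and each point of $Z$ is on $D$ lines. Call $Y\subseteq Z$ \emph{sparse} if every point of $Z\setminus Y$ is on at least $D/2$ lines that miss $Y$.

\begin{lemma}\label{lem:gridcontainers}
For every sparse $Y$ there is a family of $e^{O(D)}$ subsets of $Z\setminus Y$, each of size at most $8dB$, with the following property. Every $I\subseteq Z\setminus Y$ that has no $d$ points on a line missing $Y$ is contained in a member of the family.
\end{lemma}

\begin{proof}
Let $C\subseteq Z\setminus Y$ with $|C|>8dB$. Put $r=\lfloor|C|/(8B)\rfloor$, so that $r\geq d$ and $r\geq|C|/(16B)$. On each line missing $Y$, choose as many disjoint $r$-subsets of $C$ as possible, and call them \emph{pieces}. These lines have at least $|C|D/2$ incidences with $C$, of which at most $2BDr\leq|C|D/4$ are left out. So there are at least $|C|D/(4r)$ pieces.

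Let $H$ be the hypergraph on $C$ whose edges are the $d$-subsets of pieces. Two points lie in at most one piece. Therefore
\[
\frac{e(H)}{|C|}\geq\frac D{4d}\binom{r-1}{d-1},\qquad \Delta_1(H)\leq D\binom{r-1}{d-1},
\]
and for $2\leq j\leq d$,
\[
\Delta_j(H)\leq\binom{r-j}{d-j}\leq\Big(\frac dr\Big)^{j-1}\binom{r-1}{d-1}.
\]
With $q=d/(r\Lambda A)$ we have $(d/r)^{j-1}\leq Dq^{j-1}$. Hence $\Delta_j(H)\leq4dq^{j-1}e(H)/|C|$ for all $j\in[d]$. Moreover $q\leq1/A$ and $dq|C|\leq16d^2D/\Lambda$.

By Theorem \ref{thm:containers}, for large $A$ there are $e^{O(D/\log A)}$ sets of size at most $(1-\beta/2)|C|$ such that each of the sets $I$ in question that lies in $C$ lies in one of them. Start from $Z\setminus Y$ and repeat this for every set of size above $8dB$. The process ends after $O(\log A)$ rounds.
\end{proof}

\begin{lemma}\label{lem:planar}
For large $A$ there is a set $X\subseteq Z$ with $|X|\geq B/8$ and an integer $m=O(D)$ with the following property. Every $m$-subset of $X$ contains $X\cap\ell$ for some line $\ell$ with $|X\cap\ell|\geq d$.
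\end{lemma}

\begin{proof}
Include each point of $Z$ in $X$ independently with probability $p=1/(4A)$. Then $|X|\geq B/8$ with probability tending to 1. For a fixed $z\in Z$, the $D$ lines through $z$ meet $X\setminus\{z\}$ independently, each with probability at most $1/4$. By Hoeffding's inequality, with probability at least $1-ABe^{-D/8}=1-o(1)$, every $z$ is on at least $D/2$ lines that miss $X\setminus\{z\}$. In that case every subset of $X$ is sparse.

Suppose that an $m$-set $I\subseteq X$ violates the conclusion. Then $I$ has no $d$ points on a line missing $Y=X\setminus I$. For a fixed sparse $Y$, Lemma \ref{lem:gridcontainers} leaves at most $e^{O(D)}\binom{8dB}m$ choices for $I$. For each of them,
\[
\Pr(X=Y\cup I)=\Big(\frac p{1-p}\Big)^m\Pr(X=Y)\leq(2A)^{-m}\Pr(X=Y).
\]
Summing over $Y$, the probability that such an $I$ exists with $X\setminus I$ sparse is at most $e^{O(D)}(4edD/m)^m$. This tends to 0 when $m$ is a sufficiently large constant multiple of $D$.
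\end{proof}

\textbf{2. Lifting the lines to facets.}
For small $\delta>0$ define
\[
\nu_\delta(x,y)=\big(x,\ x^2,\ y+\delta x^3,\ xy+\delta x^4,\ x^5,\dots,x^{d-1},\ y^2+2\delta x^3y\big)\in\RR^d,
\]
where the list $x^5,\dots,x^{d-1}$ is empty for $d=5$. The squared distance to a point of the plane is an affine function of $\nu_0$. So $\nu_0(X)$ is in convex position, and so is $\nu_\delta(X)$ for small $\delta$. For a line $\ell$ given by $y=ax+b$, the polynomial
\[
(y-ax-b)(y-ax-b+2\delta x^3)=(y^2+2\delta x^3y)-2a(xy+\delta x^4)-2b(y+\delta x^3)+(ax+b)^2
\]
is an affine function of $\nu_\delta$. It vanishes on $X\cap\ell$, and for small $\delta$ it is positive on $X\setminus\ell$. On $\ell$, the constant 1 and the first $d-1$ coordinates of $\nu_\delta$ span all polynomials in $x$ of degree less than $d$. Hence any $d$ points of $\nu_\delta(X\cap\ell)$ are affinely independent.

Thus every line with at least $d$ points of $X$ gives a facet of the convex hull $P$ of $\nu_\delta(X)$. By Lemma \ref{lem:planar}, $P$ is a $d$-polytope with at least $AD/8$ vertices and $\alpha(P)=O(D)$.

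Given $n$, take the least $A$ with $AD/8\geq n$. Then $AD=\Theta(n)$ and $A=\Omega(n^{1/d}/\log^2n)$. Lemma \ref{lem:simplicial} gives $1-\rho_d^{\mr P}(n)=O(1/A)$, which proves Theorem \ref{thm:main}(b). \qed

\subsection{Dimension at least seventeen}

Let $t=\lceil d/3\rceil$. For $d\geq17$ we have $t\geq6$ and $2t+5\leq d\leq3t$.

\begin{lemma}\label{lem:bipartite}
For $a>3$ and $b>t$ there is a $d$-polytope with vertex set $[a]\times[b]$ in which $S\times J$ is a facet whenever $|S|=3$ and $|J|=t$.
\end{lemma}

\begin{proof}
Let $\Phi(x,y)=(x,\dots,x^5,\,y,\dots,y^{2t-1},\,x^6+y^{2t})\in\RR^{2t+5}$. Assign to $v\in[a]\times[b]$ the point
\[
p_v=\big(\Phi(v)+\xi_v\,\partial_x\Phi(v)+\zeta_v\,\partial_y\Phi(v),\ z_v\big)\in\RR^d,
\]
where $\xi_v,\zeta_v\in\RR$ and $z_v\in\RR^{d-2t-5}$ are small and generic. Squared distances show, as before, that the points are in convex position. The polynomial
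\[
g=\prod_{i\in S}(x-i)^2+\prod_{j\in J}(y-j)^2
\]
is an affine function of $\Phi$. That function takes the value $g(v)+\xi_v\partial_xg(v)+\zeta_v\partial_yg(v)$ at $p_v$. This value is zero for $v\in S\times J$ and positive otherwise.

It remains to find $d$ affinely independent points in $S\times J$. Regard $S\times J$ as a $3\times t$ array, and give $d$ of its cells types as follows.
\begin{itemize}
\item The cells $(1,3),(2,4),(3,5)$ have type $x$.
\item The cells $(1,1),(2,1),(2,2),(3,2)$, and one unused cell in each further column, have type $0$.
\item One more unused cell in each column has type $y$.
\item Of the remaining $t-5$ cells, $d-2t-5$ are matched with the coordinates of $z$.
\end{itemize}
For these cells, form the $d\times d$ matrix whose rows are the vectors $(1,p_v)$ with the coordinate $x^6+y^{2t}$ omitted. Its determinant is a polynomial in the perturbation variables. Consider the monomial made of $\xi_v$ for cells of type $x$, of $\zeta_v$ for cells of type $y$, and of the matched coordinate of $z_v$ for the last group.

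Its coefficient is the determinant of a linear system for a function $f(x)+h(y)+\langle c,z\rangle$, where $\deg f\leq5$, $\deg h\leq2t-1$ and $h(0)=0$. The equations say that $c=0$, that $f'=0$ on $S$, that $h'=0$ on $J$, and that $f+h=0$ at the cells of type 0. These cells connect all rows and columns, so $f=\kappa$ on $S$ and $h=-\kappa$ on $J$ for some constant $\kappa$. Now $f-\kappa$ has three double roots and $h+\kappa$ has $t$ double roots, so both vanish identically. As $h(0)=0$, we get $\kappa=0$. The system is therefore nonsingular, and the determinant is nonzero for generic perturbations.
\end{proof}

Take $a=q$ and $b=q^3$, where $q$ is the least integer with $q^4\geq n$. Let $I$ be independent, with $m_j$ elements in column $j$. Each triple of rows is contained in $I$ in at most $t-1$ columns, so $\sum_j\binom{m_j}3\leq(t-1)\binom q3$. Since $m_j\leq2+\binom{m_j}3$, we get $|I|\leq(t+1)q^3=O(n^{3/4})$. Lemma \ref{lem:simplicial} now gives Theorem \ref{thm:main}(c). \qed

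\section{Proof of Corollary \ref{cor:nonsimplicial}}\label{sec:nonsimplicial}

Let $\varepsilon=(1-r)/2$. By Theorem \ref{thm:main}, there is a simplicial 4-polytope $P_1$ with $n_1$ vertices and $\alpha(P_1)+1\leq\varepsilon n_1$. Let $F$ be its number of facets. Since $d-3\geq4$, there is also a simplicial $(d-3)$-polytope $P_2$ with $n_2$ vertices and $\alpha(P_2)+1\leq\varepsilon n_2/F$.

Send the center of projection of a Schlegel diagram to infinity. After this projective transformation we may write
\[
P_i=\{(x,h):x\in\Delta_i,\ f_i(x)\leq h\leq0\}.
\]
Here $\Delta_i$ is a simplex, and $f_i$ is convex, piecewise linear and zero on $\partial\Delta_i$. Call the facets of $P_i$ other than $\Delta_i$ \emph{lower}. They correspond to the domains of linearity of $f_i$. Every set of more than $\alpha(P_i)+1$ vertices contains a lower facet, since we may first discard a vertex of $\Delta_i$. Define the $d$-polytope
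\[
Q=\{(x_1,x_2,h):x_1\in\Delta_1,\ x_2\in\Delta_2,\ f_1(x_1)+f_2(x_2)\leq h\leq0\}.
\]
Its vertices correspond to pairs of vertices of $P_1$ and $P_2$. Up to affine equivalence, its facets are $\Delta_1\times\Delta_2$, the products of two lower facets, and the products of a facet of one $\Delta_i$ with the other polytope $P_{3-i}$. Each is a product of two polytopes of positive dimension, and so has a quadrilateral as a proper face.

Let $I$ be independent in $Q$. For a vertex $w$ of $P_2$ put $I_w=\{v:(v,w)\in I\}$. A given lower facet of $P_1$ is contained in $I_w$ for at most $\alpha(P_2)+1$ vertices $w$, as otherwise $I$ would contain a product of two lower facets. So for all but at most $\varepsilon n_2$ vertices $w$, the set $I_w$ contains no lower facet and has size at most $\varepsilon n_1$. Hence $|I|\leq2\varepsilon n_1n_2$, and $\rho(Q)\geq r$. \qed

\end{document}
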